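\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Hi}{\mathbb H}
\newcommand{\Pw}{\mathcal P_2}
\newcommand{\Law}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The master equation with common noise only]{A short proof of the well-posedness of the master equation for Mean Field Games with common noise only}
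\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cardaliaguet and Souganidis that the monotone master equation with common noise and no idiosyncratic noise has a weak solution, which is unique up to a function of the measure. The solution is obtained as the limit of a scheme of Lax--Friedrichs type, and the uniqueness is reduced to the maximum principle for harmonic functions. We use neither the stochastic Mean Field Game system, nor stochastic calculus, nor any form of the Jensen--Ishii lemma.
\end{abstract}

\maketitle

\section*{Introduction}

This note is about the stationary master equation of Mean Field Games (MFG for short) with a common noise of intensity $\beta\geq0$ and no idiosyncratic noise,
\begin{equation}\label{ME}
\begin{split}
&U-\beta\Delta_xU+H(D_xU,x)+\int D_mU(x,m,y)\cdot D_pH(D_xU(y,m),y)\,m(dy)\\
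&\quad-\beta\int {\rm Tr}\big(D^2_{ym}U+2D^2_{xm}U\big)(x,m,y)\,m(dy)\\
&\quad-\beta\iint{\rm Tr}\,D^2_{mm}U(x,m,y,y')\,m(dy)m(dy')=F(x,m)\quad\text{in }\R^d\times\Pw,
\end{split}
\end{equation}
where $H(p,x)$ is convex in $p$ and $F$ is monotone in the sense of Lasry and Lions. Cardaliaguet and Souganidis \cite{CS} defined weak solutions of \eqref{ME} and proved that they are unique up to a function of $m$ and that, under stronger conditions on the data, they exist \cite[Theorems 3.3 and 3.4]{CS}. We prove both statements, with the same definition, as Theorems \ref{thm.unique} and \ref{thm.exist}. The complements in \cite{CS} about smooth solutions and about a second definition for $\beta=0$ are not revisited.

In \cite{CS} the solution is built from the backward-forward system of stochastic partial differential equations solved in \cite{CS20}. Verifying the definition then requires a regularization in space, approximate Lagrangian flows for a discontinuous drift, and It\^o's formula in a Hilbert space. The uniqueness relies on Lions' infinite dimensional version \cite{Li89} of the Jensen--Ishii lemma. Our strategy avoids all of these tools.

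For the existence we discretize \eqref{ME} itself in time. One step of length $h$ consists of averaging over $2d$ common translations, solving a one-period game, and taking a convex combination with $F$. In the game the players move according to a positive kernel which is affine in the velocity, so the bound on their density takes one integration by parts. The main observation is that, for a suitable $\gamma>0$, a step contracts the quantity
\[
\sup_{m,m'}\Big\{\gamma\|U(\cdot,m)-U'(\cdot,m')\|_\infty^{d+2}-\int\big(U(x,m)-U'(x,m')\big)(m-m')(dx)\Big\}
\]
by the factor $1-h$. This single estimate gives both a solution of the scheme and a modulus of continuity in $m$ which does not depend on $h$. The inequality defining weak solutions is then a Taylor expansion of the scheme.

For the uniqueness we use that the second-order part of \eqref{ME} is the Laplacian along translations. It is therefore enough to compare two traces, rather than two Hessians, and test functions with the right traces are found by solving the Dirichlet problem in a small ball of $\R^d$.

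We turn to the earlier work. The MFG theory is due to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. The master equation, its lift to $L^2$ and Lemma \ref{lem.Lions} come from Lions' lectures \cite{LiCours}; see \cite{CDLL} for classical solutions and for the derivatives in \eqref{ME}. The definition of \cite{CS} grew out of Bertucci's monotone solutions \cite{Be20,Be21}, and the outline of our uniqueness proof is the one of these three papers. Later, Cardaliaguet, Seeger and Souganidis \cite{CSS} extended the analysis of the stochastic system, Meynard \cite{Me} treated displacement monotone data, and Li, Liu, Mou and Wu \cite{LLMW} compared several notions of solution in a regime where $D_xU$ is Lipschitz continuous.

Treating the common noise as a finite dimensional variable is by now a standard device; see Bayraktar, Ekren and Zhang \cite{BEZ}, Daudin, Jackson and Seeger \cite{DJS} and, for master equations, Bertucci and Meynard \cite{BM} and \cite{Me}. The comparison proofs in \cite{BEZ,DJS} still use Ishii's lemma, while Zhou, Touzi and Zhang \cite{ZTZ} avoid it by changing the class of test functions. The first-order part of our substitute, Lemma \ref{lem.sum}, is the nonlocal fuzzy sum rule of variational analysis \cite{BZ}.

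The scheme also borrows known ideas. Monotone schemes, their interpretation as controlled Markov chains and the way to pass to the limit are from Crandall and Lions \cite{CL}, Kushner and Dupuis \cite{KD} and Barles and Souganidis \cite{BS}. Achdou and Capuzzo-Dolcetta \cite{AC} showed that the Lasry--Lions computation survives when a monotone scheme is coupled with its adjoint, and Carlini and Silva \cite{CaSi} used mollified feedbacks and semiconcavity to bound discrete densities. The common noise was split from the rest of the equation by Cardaliaguet, Cirant and Porretta \cite{CCP}, and monotone solutions were obtained as limits of discrete models by Bertucci and Cecchin \cite{BC}. Deriving regularity in $m$ from the propagation of a strong monotonicity inequality goes back to \cite{LiCours}; see also \cite{BM}.

\subsection*{Organization of the paper}
Section 1 contains the definition, the assumptions and three elementary lemmata. The uniqueness is proved in section 2 and the existence in section 3. These two sections are independent of each other.

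\subsection*{Notation}
$\Pw$ is the set of probability measures on $\R^d$ with finite second moment, and ${\bf d}_1,{\bf d}_2$ are the Wasserstein distances; the topology of $\Pw$ is that of ${\bf d}_2$. We write $\|m\|_\infty$ for the $L^\infty$-norm of the density of $m$, with $\|m\|_\infty=+\infty$ if there is no bounded density. We set $\la f,\mu\ra=\int f\,d\mu$ and abbreviate $U(\cdot,m)$ to $U(m)$. The image of $m$ by a map $g$ is $g\sharp m$, the canonical basis of $\R^d$ is $e_1,\dots,e_d$, and $B_r$ is the open ball of $\R^d$ with center $0$ and radius $r$.

\section{Preliminaries and assumptions}

\subsection*{The notion of weak solution}
Fix an atomless probability space $\Omega$, and let $L^2=L^2(\Omega;\R^d)$ and $\Hi=L^2\times L^2$, both norms being denoted by $\|\cdot\|_2$. The law of $X$ is $\Law(X)$. For $z\in\R^d$, let $\iota z\in\Hi$ be the constant random variable $(z,z)$. For a bounded bilinear form $\cX$ on $\Hi$, let
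\[
\Lambda(\cX)=\sum_{k=1}^d\cX(\iota e_k,\iota e_k).
\]

If $w:\Hi\to\R\cup\{+\infty\}$ is finite at $Z$, then $(\cX,p)\in D^{2,-}w(Z)$ means that
\[
w(Z+V)\geq w(Z)+\E[p\cdot V]+\tfrac12\cX(V,V)+o(\|V\|_2^2).
\]
We write $(\cX,p)\in\overline D^{2,-}w(Z)$ if there are $Z_n$ and $(\cX_n,p_n)\in D^{2,-}w(Z_n)$ such that $(Z_n,w(Z_n),\cX_n,p_n)\to(Z,w(Z),\cX,p)$.

Given $U:\R^d\times\Pw\to\R$ and $\ep>0$, set
\[
\hat U(X,Y)=\E\big[U(X,\Law(X))-U(Y,\Law(X))\big],\qquad \hat U^\ep(X,Y)=\hat U(X,Y)+\ep\|\Law(X)\|_\infty,
\]
and define $\hat F$ in the same way. If $U$ is bounded and continuous, then $\hat U$ is continuous. Moreover, $\hat U^\ep$ is lower semicontinuous, because $\|\Law(X)\|_\infty$ is the supremum of $\E[\phi(X)]$ over the $\phi\in C_c(\R^d)$ with $\|\phi\|_{L^1}\leq1$.

\begin{defn}[{\cite[Definition 3.1]{CS}}]\label{def.weak}
Let $U\in C(\R^d\times\Pw)$ be bounded, and Lipschitz continuous and semiconcave in $x$ uniformly in $m$. It is a weak solution of \eqref{ME} if there is $C>0$ with the following property. Whenever $\ep\in(0,1)$, $\|\Law(X)\|_\infty<\infty$ and $(\cX,(p_X,p_Y))\in\overline D^{2,-}\hat U^\ep(X,Y)$, we have, with $P=D_xU(X,\Law(X))$,
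\begin{equation}\label{weak}
\begin{split}
\beta\Lambda(\cX)+\hat F(X,Y)\leq{}&\hat U(X,Y)+\E\big[H(P,X)+(p_X-P)\cdot D_pH(P,X)\big]\\
&-\E\big[H(-p_Y,Y)\big]+C\ep\big(1+\|\Law(X)\|_\infty\big).
\end{split}
\end{equation}
\end{defn}

\subsection*{The assumptions}
We always suppose that
\begin{equation}\label{H0}
\begin{cases}
H\in C^1(\R^d\times\R^d)\text{ is convex in $p$, $H(0,\cdot)$ is bounded, and,}\\
\text{for each $R>0$, $|D_pH(p,x)|\leq C_R(1+|x|)$ when $|p|\leq R$,}
\end{cases}
\end{equation}
and
\begin{equation}\label{F0}
\begin{cases}
F\text{ is bounded, Lipschitz continuous in $x$ uniformly in $m$, and}\\
\la F(m)-F(m'),m-m'\ra\geq0\ \text{ for all }m,m'\in\Pw.
\end{cases}
\end{equation}

The growth bound in \eqref{H0} makes the expectations in \eqref{weak} finite. It is not listed in \cite[Theorem 3.3]{CS}, but the proof given there uses more, namely Lipschitz bounds on $H$, for bounded $p$, which are uniform in $x$. Without a condition of this kind even classical solutions with bounded derivatives are not unique. For example, if $d=1$, $\beta=0$, $F=0$ and $H=-x^3p$, then both $0$ and $e^{-1/(2x^2)}$ solve \eqref{ME}.

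For the existence we add the following conditions of \cite{CS}, in which $\lambda,C_0,\alpha_F$ are positive constants. For each $R>0$,
\begin{equation}\label{H1}
|H|+|D_pH|+|D^2_{px}H|+|D^2_{pp}H|\leq C_R\quad\text{when }|p|\leq R.
\end{equation}
For all $q,e\in\R^d$ with $|e|=1$, in the sense of distributions,
\begin{equation}\label{H2}
\lambda(p\cdot D_pH-H)+D^2_{pp}H\,q\cdot q+2D^2_{px}H\,e\cdot q+D^2_{xx}H\,e\cdot e\geq-C_0.
\end{equation}
For all $m,m'\in\Pw$,
\begin{equation}\label{F1}
\|F(m)\|_\infty+\|D_xF(m)\|_\infty+\|D^2_{xx}F(m)\|_\infty\leq C_0
\end{equation}
and
\begin{equation}\label{F2}
\la F(m)-F(m'),m-m'\ra\geq\alpha_F\int\big(F(x,m)-F(x,m')\big)^2dx.
\end{equation}
The Lipschitz continuity of $F$ in $m$ and its strict monotonicity, which are also assumed in \cite{CS}, are not needed.

\subsection*{Some elementary facts}
We use the Schauder--Tychonoff theorem: a continuous map of a nonempty compact convex subset of a locally convex space into itself has a fixed point. We also use Stegall's variational principle \cite{St} in the following form. Let $f\not\equiv+\infty$ be lower semicontinuous on a Hilbert space, with $f\geq c\|\cdot\|^2-C$ for some $c,C>0$. Then there are continuous linear forms $l$ of arbitrarily small norm such that $f+l$ attains its minimum. The minimum points remain bounded as $l\to0$, so the values of $f$ at these points tend to $\inf f$.

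The first lemma is due to Lions \cite{LiCours}.

\begin{lem}\label{lem.Lions}
Let $U_1,U_2\in C(\R^d\times\Pw)$ be bounded. If $\la U_1(m)-U_2(m'),m-m'\ra\geq0$ for all $m,m'$, then $U_1-U_2$ does not depend on $x$.
\end{lem}

\begin{proof}
Fix $m$ and let $u=U_1(m)-U_2(m)$. Take $m'=(1-t)m+t\delta_x$, divide by $t$ and let $t\to0$ to get $u(x)\leq\la u,m\ra$. The assumption is symmetric in $U_1$ and $U_2$, so the opposite inequality holds too.
\end{proof}

\begin{lem}\label{lem.grad}
{\rm(i)} If $U$ is $K$-Lipschitz in $x$ and $(\cX,(p_X,p_Y))\in D^{2,-}\hat U^\ep(X,Y)$, then $|p_Y|\leq K$ a.s.

{\rm(ii)} Let $u_n:\R^d\to\R$ be uniformly Lipschitz and uniformly semiconcave, and let $u_n\to u$ locally uniformly. If $X_n\to X$ in $L^2$, $\|\Law(X)\|_\infty<\infty$ and $u_n$ is a.s. differentiable at $X_n$, then $Du_n(X_n)\to Du(X)$ in probability.
\end{lem}

\begin{proof}
(i) Since $\hat U^\ep(X,Y+tV)\leq\hat U^\ep(X,Y)+Kt\,\E|V|$ for $t>0$, we have $\E[p_Y\cdot V]\leq K\E|V|$ for all $V\in L^2$.

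(ii) Passing to subsequences, we may suppose that $X_n\to X$ a.s. We have
\[
u_n(y)\leq u_n(X_n)+Du_n(X_n)\cdot(y-X_n)+C|y-X_n|^2\quad\text{for all }y,
\]
so every cluster point of the bounded sequence $Du_n(X_n)$ is a supergradient of $u$ at $X$. Finally, $u$ is a.s. differentiable at $X$.
\end{proof}

The last lemma provides additional randomness without enlarging $\Omega$.

\begin{lem}\label{lem.random}
Let $V$ be a random variable in $\R^k$, $\kappa$ a probability kernel from $\R^k$ to $\R^n$ and $\eta>0$. There is a pair $(\tilde V,\zeta)$ on $\Omega$ with law $\Law(V)(dv)\kappa(v,dz)$ such that $|\tilde V-V|\leq\eta$ a.s.
\end{lem}

\begin{proof}
Partition $\R^k$ into cubes $Q$ of diameter $\eta$. Each event $\{V\in Q\}$ of positive probability is atomless, hence carries random vectors of any law. On it, choose $(\tilde V,\zeta)$ with conditional law $\Law(V\,|\,V\in Q)(dv)\kappa(v,dz)$.
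\end{proof}

\section{The uniqueness of the weak solution}

\begin{thm}\label{thm.unique}
Assume \eqref{H0} and \eqref{F0}. If $U_1$ and $U_2$ are weak solutions of \eqref{ME}, then $U_1-U_2$ depends only on $m$.
\end{thm}

The second-order term is handled by the next lemma, which we prove after the theorem.

\begin{lem}\label{lem.sum}
Let $w_1,w_2:\Hi\to\R\cup\{+\infty\}$ be lower semicontinuous and bounded below, with $I=\inf(w_1+w_2)<\infty$. For every $\delta>0$ there exist $Z_i\in\Hi$ and $(\cX_i,p_i)\in D^{2,-}w_i(Z_i)$, $i=1,2$, such that
\begin{gather*}
w_1(Z_1)+w_2(Z_2)\leq I+\delta,\qquad\|Z_1-Z_2\|_2\leq\delta,\\
\|p_1+p_2\|_2\leq\delta,\qquad\Lambda(\cX_1)+\Lambda(\cX_2)\geq-\delta.
\end{gather*}
\end{lem}

\begin{proof}[The proof of Theorem \ref{thm.unique}]
Let $K$ be a Lipschitz constant in $x$ of $U_1$ and $U_2$, and let $N(X)=\|\Law(X)\|_\infty+\|X\|_2^2$. For $\ep\in(0,1)$ set
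\[
w_1(X,Y)=\hat U_1(X,Y)+\ep N(X),\qquad w_2(X,Y)=\hat U_2(Y,X)+\ep N(Y)
\]
and $I_\ep=\inf(w_1+w_2)$. Measures with bounded density are dense in $\Pw$, so, as $\ep\to0$, $I_\ep$ tends to
\[
I_0=\inf_{X,Y}\big[\hat U_1(X,Y)+\hat U_2(Y,X)\big]=\inf_{m,m'}\la U_1(m)-U_2(m'),m-m'\ra.
\]
By Lemma \ref{lem.Lions} it suffices to show that $I_0\geq0$.

Fix $\ep$, and let $Z_i=(X_i,Y_i)$, $\cX_i$ and $p_i=(a_i,b_i)$ be given by Lemma \ref{lem.sum}. Below, $o(1)$ refers to $\delta\to0$, and $C$ is independent of $\ep$ and $\delta$. Writing $A=\hat U_1(X_1,Y_1)+\hat U_2(Y_2,X_2)$, we have
\begin{equation}\label{near}
A+\ep\big(N(X_1)+N(Y_2)\big)\leq I_\ep+\delta.
\end{equation}
In particular $Z_1$ and $Z_2$ stay bounded in $\Hi$ as $\delta\to0$. The maps $\hat U_i$ and $\hat F$ are Lipschitz continuous in their second argument. Replacing $Y_1$ by $Y_2$ and $X_2$ by $X_1$, and using the monotonicity of $F$, we get
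\begin{equation}\label{diag}
A\geq I_0-o(1)\quad\text{and}\quad\hat F(X_1,Y_1)+\hat F(Y_2,X_2)\geq-o(1).
\end{equation}

Subtracting $\ep\|X\|_2^2$ from $w_1$ gives an element of $D^{2,-}\hat U_1^\ep(X_1,Y_1)$ with first-order part $(a_1-2\ep X_1,b_1)$, on whose second-order part $\Lambda$ equals $\Lambda(\cX_1)-2d\ep$. In the same way, since $\Lambda$ is invariant under the exchange of the two variables, we get an element of $D^{2,-}\hat U_2^\ep(Y_2,X_2)$ for which these quantities are $(b_2-2\ep Y_2,a_2)$ and $\Lambda(\cX_2)-2d\ep$. By Lemma \ref{lem.grad}(i), $|b_1|,|a_2|\leq K$.

For $|P|\leq K$, the convexity of $H$ and the growth bound in \eqref{H0} give
\begin{multline*}
H(P,X_1)+(a_1-2\ep X_1-P)\cdot D_pH(P,X_1)\\
\leq H(-a_2,X_1)+C\big(|a_1+a_2|+\ep|X_1|\big)(1+|X_1|).
\end{multline*}
Since $\|a_1+a_2\|_2\leq\delta$, inequality \eqref{weak} for $U_1$ yields
\begin{multline*}
\beta\Lambda(\cX_1)+\hat F(X_1,Y_1)\\
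\leq\hat U_1(X_1,Y_1)+\E\big[H(-a_2,X_1)-H(-b_1,Y_1)\big]+C\ep(1+N(X_1))+o(1),
\end{multline*}
and, symmetrically,
\begin{multline*}
\beta\Lambda(\cX_2)+\hat F(Y_2,X_2)\\
\leq\hat U_2(Y_2,X_2)+\E\big[H(-b_1,Y_2)-H(-a_2,X_2)\big]+C\ep(1+N(Y_2))+o(1).
\end{multline*}

We have $\E|H(-a_2,X_1)-H(-a_2,X_2)|=o(1)$. Indeed, $|H(p,x)|\leq C(1+|x|)$ for $|p|\leq K$, so the event $\{|X_1|+|X_2|>R\}$ contributes $O(1/R)$ uniformly in $\delta$. On its complement we use $\|X_1-X_2\|_2\leq\delta$ and the uniform continuity of $H$ on compact sets. The same holds for the two terms containing $b_1$.

Adding the two inequalities, and using \eqref{diag} and $\Lambda(\cX_1)+\Lambda(\cX_2)\geq-\delta$, we find
\[
0\leq A+C\ep\big(1+N(X_1)+N(Y_2)\big)+o(1).
\]
By \eqref{near} and \eqref{diag}, $A\leq I_\ep+o(1)$ and $\ep(N(X_1)+N(Y_2))\leq I_\ep-I_0+o(1)$. Hence $0\leq I_\ep+C\ep+C(I_\ep-I_0)$, and letting $\ep\to0$ gives $I_0\geq0$.
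\end{proof}

\begin{proof}[The proof of Lemma \ref{lem.sum}]
We may assume that $w_i\geq0$. Let $k=2(I+1)/\delta^2$ and
\[
W_i(Z)=\inf_{Z'\in\Hi}\big[w_i(Z')+k\|Z'-Z\|_2^2\big],\qquad J=\inf(W_1+W_2)\leq I.
\]
For small $r>0$, choose $Z_0$ with $(W_1+W_2)(Z_0)\leq J+r^3$, and let $g_i(z)=W_i(Z_0+\iota z)$ for $z\in\overline B_r$. The function $\sqrt{W_i}$ is an infimum of $\sqrt k$-Lipschitz functions, so $g_i$ is continuous and $g_i=g_i(0)+O(r)$. Here and below the constants in $O(\cdot)$ depend only on $k$ and $I$.

Let $\phi_i\in C(\overline B_r)$ be harmonic in $B_r$ and equal to $g_i$ on $\partial B_r$, and set
\[
\psi_i(z)=\phi_i(z)+\big(g_i(0)+r^3-\phi_i(0)\big)\big(1-|z|^2/r^2\big).
\]
Then $\psi_i=g_i$ on $\partial B_r$, $\psi_i(0)=g_i(0)+r^3$, and $\Delta\psi_i$ is constant. The maximum principle gives $\psi_i=g_i(0)+O(r)$ and $\phi_1+\phi_2\geq J$. Therefore
\begin{equation}\label{lap}
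\Delta\psi_1+\Delta\psi_2=\frac{2d}{r^2}\sum_{i=1}^2\big(\phi_i(0)-g_i(0)-r^3\big)\geq-6dr.
\end{equation}

On $\Hi\times\R^d$ consider
\[
f_i(Z,z)=w_i(Z)+k\|Z-Z_0-\iota z\|_2^2-\psi_i(z)\ \text{ if }|z|\leq r,\qquad f_i=+\infty\ \text{ otherwise}.
\]
Since $\inf_Zf_i(Z,z)=g_i(z)-\psi_i(z)$, we have $\inf f_i<0$, while $f_i\geq0$ for $|z|\geq r$. Stegall's principle gives a linear form $l_i$ of norm at most $r$ such that $f_i+l_i$ has a minimum point $(Z_i,z_i)$ with $f_i(Z_i,z_i)<0$. In particular $|z_i|<r$.

Near this point $f_i+l_i=w_i-\Theta_i$, where
\[
\Theta_i(Z,z)=\psi_i(z)-k\|Z-Z_0-\iota z\|_2^2-l_i(Z,z)
\]
is smooth and $D_z\Theta_i(Z_i,z_i)=0$. Let $\pi(X,Y)=\E[X]$, so that $\pi\iota z=z$, and put
\[
\Phi_i(Z)=\Theta_i\big(Z,z_i+\pi(Z-Z_i)\big).
\]
Then $w_i-\Phi_i$ has a local minimum at $Z_i$, and $(\cX_i,p_i)=(D^2\Phi_i(Z_i),D\Phi_i(Z_i))$ belongs to $D^{2,-}w_i(Z_i)$. We have $p_i=D_Z\Theta_i(Z_i,z_i)$, and $\Phi_i(Z_i+\iota z)-\psi_i(z_i+z)$ is affine in $z$. Thus
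\begin{equation}\label{jets}
p_i=2k(Z_0-Z_i)+O(r)\quad\text{and}\quad\Lambda(\cX_i)=\Delta\psi_i.
\end{equation}

Finally, $f_i(Z_i,z_i)<0$ gives first $\|Z_i-Z_0\|_2=O(1)$ and then
\[
w_i(Z_i)+k\|Z_i-Z_0\|_2^2\leq g_i(0)+O(r).
\]
We add these two inequalities and use the parallelogram identity. With $Z_*=(Z_1+Z_2)/2$,
\[
\sum_{i=1}^2\big[w_i(Z_i)+k\|Z_i-Z_*\|_2^2\big]+2k\|Z_*-Z_0\|_2^2\leq J+O(r).
\]
The sum on the left is at least $(W_1+W_2)(Z_*)\geq J$. Hence $\|Z_*-Z_0\|_2=O(\sqrt r)$ and, by \eqref{jets}, $\|p_1+p_2\|_2=O(\sqrt r)$. The same inequality shows that
\[
w_1(Z_1)+w_2(Z_2)+\tfrac k2\|Z_1-Z_2\|_2^2\leq I+O(r).
\]
In view of \eqref{lap}, \eqref{jets} and the choice of $k$, all four claims hold when $r$ is small.
\end{proof}

\section{The existence of a weak solution}

\begin{thm}\label{thm.exist}
Assume \eqref{H0}--\eqref{F2}. Then \eqref{ME} has a weak solution $U$, which satisfies $\|U(m)-U(m')\|_\infty\leq C\,{\bf d}_1(m,m')^{1/(d+2)}$.
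\end{thm}

Adding constants to $H$ and $F$ does not change \eqref{weak}. We therefore assume from now on that \eqref{H2} holds with right-hand side $0$, and that $F\geq C_0/\lambda$, where $C_0$ bounds the first two derivatives of $F$ in $x$.

The function $f=F(m)-F(m')$ is $2C_0$-Lipschitz, so $|f|\geq|f(x)|/2$ on the ball of center $x$ and radius $|f(x)|/(4C_0)$. Thus \eqref{F2} gives $\gamma>0$ such that
\begin{equation}\label{coercive}
\la F(m)-F(m'),m-m'\ra\geq\gamma\|F(m)-F(m')\|_\infty^{d+2}\quad\text{for all }m,m'\in\Pw.
\end{equation}
The left-hand side is at most $2C_0{\bf d}_1(m,m')$, so $F$ and $\hat F$ are continuous.

\subsection*{The scheme}
For $z\in\R^d$ let
\[
c_z=\cosh(\sqrt\lambda|z|)\quad\text{and}\quad A_zv(x)=\frac{v(x+z)+v(x-z)}{2c_z}.
\]
With $M=\|F\|_\infty+\|H(0,\cdot)\|_\infty$, set
\[
\cC=\big\{v\in C(\R^d):\ |v|\leq M\ \text{ and }\ A_zv\leq v\ \text{ for all }z\big\}.
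\]
Letting $z\to0$ shows that $D^2v\leq\lambda M$ in the sense of distributions for $v\in\cC$. Together with $|v|\leq M$, this implies that $v$ is $K$-Lipschitz with $K=(2+\lambda)M$. The set $\cC$ is convex, invariant under translations, and compact for the local uniform convergence. It contains every $F(m)$, because
\[
F(x+z,m)+F(x-z,m)\leq2F(x,m)+C_0|z|^2\leq(2+\lambda|z|^2)F(x,m)\leq2c_zF(x,m).
\]

Let $L>0$ bound $|D_pH(p,x)|$ for $|p|\leq K$, and let $\rho$ be the probability density on $\R^d$ proportional to $\exp(-\sqrt{1+|z|^2}/L)$. Since $|D\rho|\leq\rho/L$, for $|b|\leq L$ the function $\rho_b=\rho+b\cdot D\rho$ satisfies
\begin{equation}\label{kernel}
0\leq\rho_b\leq2\rho,\qquad\int\rho_b(z)\,dz=1,\qquad\int z\rho_b(z)\,dz=-b.
\end{equation}

Fix $h\in(0,1)$. For a bounded, $K$-Lipschitz function $v$, define
\[
\bar v(x)=\int v(x+hz)\rho(z)\,dz\quad\text{and}\quad Sv(x)=\bar v(x)-hH(D\bar v(x),x).
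\]
Let $\ell(q,x)=q\cdot D_pH(q,x)-H(q,x)$. By convexity, $H(p,x)\geq p\cdot D_pH(q,x)-\ell(q,x)$, with equality if $q=p$. An integration by parts gives $\int v(x+hz)\rho_b(z)dz=\bar v(x)-hb\cdot D\bar v(x)$. Hence, for all $q$,
\begin{equation}\label{control}
Sv(x)\leq h\ell(q,x)+\int v(x+hz)\rho_{D_pH(q,x)}(z)\,dz,\quad\text{with equality if }q=D\bar v(x).
\end{equation}
So $Sv$ is the value of a one-period control problem. If the players are distributed according to $m\in\Pw$ and play optimally, their new distribution $\Pi_vm\in\Pw$ is given by
\[
\la f,\Pi_vm\ra=\iint f(x+hz)\rho_{b_v(x)}(z)\,dz\,m(dx),\qquad b_v(x)=D_pH(D\bar v(x),x).
\]
The next lemma lists what we need about $S$ and $\Pi$. It is proved at the end of the section.

\begin{lem}\label{lem.step}
There is $C_1>0$, independent of $h$, such that, for all $v,v'\in\cC$ and $m,m'\in\Pw$,
\begin{itemize}
\item[(i)] $\|Sv-Sv'\|_\infty\leq\|v-v'\|_\infty$ and $hF(m)+(1-h)Sv\in\cC$,
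\item[(ii)] $\la Sv-Sv',m-m'\ra\geq\la v-v',\Pi_vm-\Pi_{v'}m'\ra$,
\item[(iii)] $\|\Pi_vm\|_\infty\leq(1+C_1h)\|m\|_\infty$,
\item[(iv)] $v\mapsto\Pi_vm$ is continuous on $\cC$ for the total variation norm.
\end{itemize}
\end{lem}

The common noise is modeled by the $2d$ vectors $\xi_j=\pm\sqrt{2\beta dh}\,e_k$ and the average
\[
\cR U(x,m)=\frac1{2d}\sum_{j=1}^{2d}U\big(x+\xi_j,({\rm id}+\xi_j)\sharp m\big).
\]

\begin{prop}\label{prop.scheme}
For each $h\in(0,1)$ there is a map $U_h:\Pw\to\cC$ such that
\begin{equation}\label{holder}
\gamma\|U_h(m)-U_h(m')\|_\infty^{d+2}\leq2K\,{\bf d}_1(m,m')\quad\text{for all }m,m'\in\Pw,
\end{equation}
and, for every $m\in\Pw$, there is $v\in\cC$ with
\begin{equation}\label{scheme}
U_h(m)=hF(m)+(1-h)Sv\quad\text{and}\quad v=\cR U_h(\Pi_vm).
\end{equation}
\end{prop}

\begin{proof}
For $U,U':\Pw\to\cC$ let
\[
\cD(U,U')=\sup_{m,m'}\big\{\gamma\|U(m)-U'(m')\|_\infty^{d+2}-\la U(m)-U'(m'),m-m'\ra\big\}.
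\]
The function $\cD$ is finite, jointly convex and continuous for the uniform convergence. Taking $m=m'$ shows that
\begin{equation}\label{Dnorm}
\cD(U,U')\geq\gamma\|U-U'\|_\infty^{d+2}.
\end{equation}
By convexity and translation invariance, $\cD(\cR U,\cR U')\leq\cD(U,U')$.

Let $\cU$ be the set of maps $U:\Pw\to\cC$ with $\cD(U,U)=0$, that is,
\[
\gamma\|U(m)-U(m')\|_\infty^{d+2}\leq\la U(m)-U(m'),m-m'\ra\quad\text{for all }m,m'.
\]
It contains $F$, by \eqref{coercive}, and is stable under $\cR$ and under uniform limits. Its elements satisfy \eqref{holder} and are continuous for the total variation norm.

Let $U\in\cU$ and $m\in\Pw$. By Lemma \ref{lem.step}(iv), $v\mapsto\cR U(\Pi_vm)$ is a continuous map of $\cC$ into itself. Choose a fixed point $v$, and set
\[
GU(m)=Sv\quad\text{and}\quad TU=hF+(1-h)GU.
\]
By Lemma \ref{lem.step}(i), $TU$ takes values in $\cC$. If $v'$ is the fixed point chosen for $U'\in\cU$ and $m'$, then Lemma \ref{lem.step}(i) and (ii) give
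\[
\begin{split}
\gamma\|Sv-Sv'\|_\infty^{d+2}-\la Sv-Sv',m-m'\ra&\leq\gamma\|v-v'\|_\infty^{d+2}-\la v-v',\Pi_vm-\Pi_{v'}m'\ra\\
&\leq\cD(\cR U,\cR U')\leq\cD(U,U').
\end{split}
\]
We take the convex combination of this inequality with \eqref{coercive} and obtain
\begin{equation}\label{contraction}
\cD(TU,TU')\leq(1-h)\cD(U,U').
\end{equation}

In particular $T$ maps $\cU$ into itself. By \eqref{Dnorm} and \eqref{contraction},
\[
\gamma\|T^{n+1}F-T^nF\|_\infty^{d+2}\leq(1-h)^n\cD(TF,F),
\]
so $T^nF$ converges uniformly to some $U_h\in\cU$. Moreover,
\[
\gamma\|TU_h-T^{n+1}F\|_\infty^{d+2}\leq\cD(U_h,T^nF)\to\cD(U_h,U_h)=0.
\]
Thus $TU_h=U_h$, which is \eqref{scheme}.
\end{proof}

\subsection*{The passage to the limit}

\begin{proof}[The proof of Theorem \ref{thm.exist}]
The sets $\{m:\int|x|^2dm\leq R\}$ are compact for ${\bf d}_1$. By \eqref{holder} and Ascoli's theorem there is a sequence $h\to0$ along which $U_h$ converges, uniformly on bounded subsets of $\R^d\times\Pw$, to some $U$. This map takes values in $\cC$ and satisfies \eqref{holder}, so it has the regularity required in Definition \ref{def.weak}. By Chebyshev's inequality, $\hat U_h\to\hat U$ uniformly on bounded subsets of $\Hi$.

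We prove \eqref{weak} with $C=C_1$. It is enough to do so for the elements of $D^{2,-}\hat U^\ep$. Indeed, along a sequence as in the definition of $\overline D^{2,-}\hat U^\ep$, the continuity of $\hat U$ gives $\|\Law(X_n)\|_\infty\to\|\Law(X)\|_\infty$, and the other terms of \eqref{weak} converge by Lemma \ref{lem.grad} and \eqref{H1}. So let $Z=(X,Y)$, $m=\Law(X)$, $p=(p_X,p_Y)$ and $(\cX,p)\in D^{2,-}\hat U^\ep(Z)$. Recall that $|p_Y|\leq K$.

\smallskip
\noindent{\it Step 1: almost minimum points.} Fix $\sigma>0$ and define
\[
\Phi(Z+V)=\E[p\cdot V]+\tfrac12\cX(V,V)-2\sigma\|V\|_2^2.
\]
On a small closed ball $\mathcal B$ centered at $Z$ we have $\hat U^\ep-\Phi\geq\hat U^\ep(Z)+\sigma\|\cdot-Z\|_2^2$. Choose $Z_h=(X_h,Y_h)\in\mathcal B$ such that
\begin{equation}\label{almost}
(\hat U_h^\ep-\Phi)(Z_h)\leq\inf_{\mathcal B}(\hat U_h^\ep-\Phi)+h^2,
\end{equation}
and let $m_h=\Law(X_h)$. Since $\hat U_h\to\hat U$ uniformly on $\mathcal B$, we have $(\hat U^\ep-\Phi)(Z_h)\leq\hat U^\ep(Z)+o(1)$. It follows that $Z_h\to Z$ and $\|m_h\|_\infty\to\|m\|_\infty$.

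\smallskip
\noindent{\it Step 2: one step of the scheme.} Let $v_h$ be associated with $m_h$ by \eqref{scheme}, and set
\[
P_h=D\bar v_h(X_h),\qquad b_h=(b_h^X,b_h^Y)=\big(D_pH(P_h,X_h),D_pH(-p_Y,Y_h)\big).
\]
Note that $b_h$ is a function of $(Z_h,p)$. We apply Lemma \ref{lem.random} to $V=(Z_h,p)$, with $\eta=h^2$ and the kernel with density $\rho_{b_h^X}\otimes\rho_{b_h^Y}$. This gives $(\tilde Z_h,\tilde p)$ and $\zeta$, and we put
\[
Z_h'=(X_h',Y_h')=\tilde Z_h+h\zeta.
\]
By \eqref{kernel}, $\|\zeta\|_2=O(1)$ and $\E[\tilde p\cdot\zeta]=-\E[p\cdot b_h]$. Hence
\begin{equation}\label{move}
\begin{gathered}
\Law(X_h')=\Pi_{v_h}m_h,\qquad\|Z_h'-Z_h\|_2=O(h),\\
\E[p\cdot(Z_h'-Z_h)]=-h\E[p\cdot b_h]+O(h^2).
\end{gathered}
\end{equation}
In particular, the second equation in \eqref{scheme} reads $v_h=\cR U_h(\Law(X'_h))$, so that
\[
\Gamma_h:=\E\big[v_h(X_h')-v_h(Y_h')\big]=\frac1{2d}\sum_{j=1}^{2d}\hat U_h(Z_h'+\iota\xi_j).
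\]
We use \eqref{control} at $X_h$ with $q=P_h$, where it is an equality, and at $Y_h$ with $q=-p_Y$. The first equation in \eqref{scheme} then gives
\begin{equation}\label{dpp}
\hat U_h(Z_h)\geq h\hat F(Z_h)+(1-h)\Big(\Gamma_h+h\E\big[\ell(P_h,X_h)-\ell(-p_Y,Y_h)\big]\Big).
\end{equation}

\smallskip
\noindent{\it Step 3: the expansion.} Since $\Phi$ is quadratic, $D\Phi(Z)=p$ and $Z_h\to Z$, \eqref{move} yields
\[
\begin{split}
\frac1{2d}\sum_{j=1}^{2d}\Phi(Z_h'+\iota\xi_j)&=\Phi(Z_h')+\beta h\big(\Lambda(\cX)-8d\sigma\big)\\
&=\Phi(Z_h)-h\E[p\cdot b_h]+\beta h\big(\Lambda(\cX)-8d\sigma\big)+o(h).
\end{split}
\]
For small $h$ the points $Z_h'+\iota\xi_j$ lie in $\mathcal B$, and $\|\Law(X_h'+\xi_j)\|_\infty\leq(1+C_1h)\|m_h\|_\infty$ by Lemma \ref{lem.step}(iii). Thus \eqref{almost} implies
\[
\Gamma_h\geq\hat U_h(Z_h)+h\Big(\beta\Lambda(\cX)-8\beta d\sigma-\E[p\cdot b_h]-C_1\ep\|m_h\|_\infty\Big)+o(h).
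\]
We insert this into \eqref{dpp} and divide by $h$. By the definitions of $\ell$ and $b_h$, the result is
\[
\begin{split}
\beta\Lambda(\cX)+\hat F(Z_h)\leq{}&\hat U_h(Z_h)+\E\big[H(P_h,X_h)+(p_X-P_h)\cdot D_pH(P_h,X_h)\big]\\
&-\E\big[H(-p_Y,Y_h)\big]+C_1\ep\|m_h\|_\infty+8\beta d\sigma+o(1).
\end{split}
\]

Since $X_h'\to X$ and $\xi_j\to0$, \eqref{holder} and the Lipschitz bound in $x$ give $\|\bar v_h-U_h(m)\|_\infty\to0$. So the smooth functions $\bar v_h\in\cC$ converge locally uniformly to $U(m)$, and, by Lemma \ref{lem.grad}(ii), $P_h\to D_xU(X,m)$ in probability. Letting $h\to0$ and then $\sigma\to0$, we obtain \eqref{weak}.
\end{proof}

It remains to check the properties of $S$ and $\Pi$.

\begin{proof}[The proof of Lemma \ref{lem.step}]
Let $v$ and $v'$ be bounded and $K$-Lipschitz. Applying \eqref{control} to both functions with $q=D\bar v(x)$ gives
\begin{equation}\label{diff}
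Sv'(x)-Sv(x)\leq\int(v'-v)(x+hz)\rho_{b_v(x)}(z)\,dz.
\end{equation}

(i) By \eqref{kernel} and \eqref{diff}, $S$ preserves the order and is nonexpansive on such functions. As $S0=-hH(0,\cdot)$, for $v\in\cC$ we get
\[
|hF(m)+(1-h)Sv|\leq h\|F\|_\infty+(1-h)M+h\|H(0,\cdot)\|_\infty=M.
\]
It remains to show that $A_zSv\leq Sv$. We claim that, for all $x,z,p_+,p_-\in\R^d$,
\begin{equation}\label{cosh}
H\Big(\frac{p_++p_-}{2c_z},x\Big)\leq\frac{H(p_+,x+z)+H(p_-,x-z)}{2c_z}.
\end{equation}
Since $A_z$ commutes with $v\mapsto\bar v$ and with differentiation, \eqref{cosh} with $p_\pm=D\bar v(x\pm z)$ says that $A_zSv\leq SA_zv$. The function $A_zv$ is bounded and $K$-Lipschitz, and $A_zv\leq v$. Hence $SA_zv\leq Sv$, and (i) follows.

To prove \eqref{cosh}, write $z=re$ with $r>0$ and $|e|=1$; the case $z=0$ is the convexity of $H$. Every solution of $y''=\lambda y$ satisfies $y(0)=(y(r)+y(-r))/(2c_z)$. By the maximum principle, this holds with $\leq$ for scalar functions such that $y''\geq\lambda y$. Let $p(t)$ solve $p''=\lambda p$ with $p(\pm r)=p_\pm$, and let $g(t)=H(p(t),x+te)$. If $H$ is smooth, then \eqref{H2}, whose right-hand side is now $0$, gives
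\[
g''=\lambda p\cdot D_pH+D^2_{pp}H\,p'\cdot p'+2D^2_{px}H\,e\cdot p'+D^2_{xx}H\,e\cdot e\geq\lambda g,
\]
and \eqref{cosh} follows. In general we mollify $H$ in $(p,x)$. The second-order terms in \eqref{H2} have constant coefficients and $H\in C^1$, so the mollified Hamiltonians satisfy \eqref{H2} up to an error which is independent of $q$ and $e$ and tends to $0$ locally uniformly. For them $g''\geq\lambda(g-\eta)$ on $[-r,r]$, with constants $\eta\to0$. We apply the maximum principle to $g-\eta$ and pass to the limit.

(ii) Integrating \eqref{diff} against $m$ gives $\la Sv'-Sv,m\ra\leq\la v'-v,\Pi_vm\ra$. Exchange $(v,m)$ and $(v',m')$, and add.

(iii) The vector field $b_v$ is bounded and Lipschitz continuous. Since $D^2_{pp}H\geq0$ and $D^2\bar v\leq\lambda M$, \eqref{H1} gives
\[
{\rm div}\,b_v={\rm Tr}(D^2_{pp}H\,D^2\bar v)+{\rm Tr}(D^2_{px}H)\leq C_1.
\]
If $H$ is not $C^2$, the bound ${\rm div}\,b_v\leq C_1$ follows by mollifying $H$. Suppose that $\|m\|_\infty<\infty$. Since $\rho_b\geq0$, the density of $\Pi_vm$ at $y$ satisfies
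\[
\begin{split}
\int m(y-hz)\rho_{b_v(y-hz)}(z)\,dz&\leq\|m\|_\infty\int\big(\rho(z)+b_v(y-hz)\cdot D\rho(z)\big)dz\\
&=\|m\|_\infty\int\big(1+h({\rm div}\,b_v)(y-hz)\big)\rho(z)\,dz\\
&\leq(1+C_1h)\|m\|_\infty.
\end{split}
\]

(iv) If $v_n\to v$ in $\cC$, then $D\bar v_n(x)=-h^{-1}\int v_n(x+hz)D\rho(z)dz$ converges to $D\bar v(x)$ for every $x$. By dominated convergence,
\[
\|\Pi_{v_n}m-\Pi_vm\|_{TV}\leq\|D\rho\|_{L^1}\int|b_{v_n}-b_v|\,dm\to0.\qedhere
\]
\end{proof}

\end{document}
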